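\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\D{\mathcal{D}}
\def\Sy{\mathcal{S}}

\begin{document}
\title{Lattice equations with linear degree growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an autonomous multi-affine quad equation with linear degree growth has a first integral, or is M\"obius equivalent to a linear equation, or belongs to one explicit family that is linearized by a Cole--Hopf transformation. No recurrence for the degrees and no pattern of common factors is assumed.
\end{abstract}

\section{Introduction}
The growth of degrees is a standard test for lattice equations \cite{TGR,Viallet}. Exponential growth is read as non-integrability, quadratic growth as integrability, and linear growth as linearizability. For birational maps of the plane the last reading is a theorem: a map with linear growth preserves a fibration by rational curves \cite{DF}. For lattice equations it has rested on examples.

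Tran and Roberts \cite{TR} showed that certain recurrences for the degrees, among them
\begin{equation}\label{E:iH}
\bar d_{l+1,m+1}=\bar d_{l+1,m}+\bar d_{l,m+1}-\bar d_{l,m},
\end{equation}
give linear growth, and they conjectured \eqref{E:iH} for several linearizable equations. They then searched for equations whose common factors follow a prescribed pattern, starting at the vertices $(2,1)$ and $(1,2)$. The example they obtained can be written as
\begin{equation}\label{E:RJGT}
u_1(u-p)(u_{12}-q)=k\,u(u_1-q)(u_2-p),\qquad pqk\neq0 .
\end{equation}
For $k=1$ this is Hietarinta's equation \cite{Hietarinta}, which was linearized by Ramani, Joshi, Grammaticos and Tamizhmani (RJGT) \cite{RJGT}.

An earlier search by factorization is due to Hietarinta and Viallet \cite{HV}, and conditions for linearizing transformations of a given form are due to Levi and Scimiterna \cite{LS}. Linear growth was observed for the trapezoidal $H^4$ and the $H^6$ equations in \cite{GSL}, and their first integrals were found in \cite{GubY}. The minimal order of a first integral can be arbitrarily high \cite{GarY}. More recently, Mase \cite{Mase} extended Halburd's method \cite{Halburd} to compute the degrees of a given lattice equation rigorously from its singularity patterns. These works leave two questions open. Does linear growth alone force any structure on an equation? Which equations does a search with a prescribed pattern of factors miss?

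In this paper we consider all autonomous multi-affine quad equations. We prove that an equation with linear growth either has a first integral, or is equivalent to a linear equation or to \eqref{E:RJGT} (Theorem~\ref{T:main}). In the absence of first integrals, the factors at $(2,1)$ and $(1,2)$ that were assumed in \cite{TR} are therefore necessary. The main idea is that varying one initial value traces a rational curve in the space of solutions on two adjacent columns. Without these factors, and apart from a few explicit equations, the degrees bound the number of deformations of this curve.

The paper is arranged as follows. Section 2 fixes the notation. In section 3 we derive necessary conditions for linear growth. Section 4 treats the particular equations that arise later. In section 5 we combine these results to prove the theorem.

\section{Setting}
We write $(a,b,c,d)=(u,u_1,u_2,u_{12})=(u_{l,m},u_{l+1,m},u_{l,m+1},u_{l+1,m+1})$ and consider
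\begin{equation}\label{E:Q}
Q(a,b,c,d)=0,
\end{equation}
where $Q$ is irreducible, has constant complex coefficients, and has degree one in each variable. Values lie in $\P^1$, and a factor $a-\infty$ means a constant. Two equations are \emph{equivalent} if they differ by a M\"obius transformation, the same at every vertex, and a symmetry of the square.

Let $F$ be the field generated by the values $u_{l,m}$, $(l,m)\in\Z^2$, of the generic solution, and let $T_1,T_2$ be the shifts. A row, any half-column above it and any half-column below it are free generators of $F$. We put $t_l=u_{l,0}$.

As in \cite{TR}, we take the initial values to be generic M\"obius functions of one parameter, either on the corner $\{lm=0,\ l,m\ge0\}$ or on the $(1,-1)$ staircase. The degree $\bar d_{l,m}$ of $u_{l,m}$ after cancellation is then the sum of its degrees in the separate initial values. We say that \eqref{E:Q} has \emph{linear growth} if $\bar d_{l,m}\le C(l+m)$ at all computed vertices, for both initial value problems and, as in \cite{Viallet,GSL}, for each of the four directions of evolution. This property is preserved by equivalence.

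Let $e_{k,m}$ be the degree of $u_{k,m}$ in $t_0$ when row $0$ and column $-1$ are the variables. The corner problem gives
\begin{equation}\label{E:average}
e_{0,m}+e_{1,m}+\dots+e_{l-1,m}\le C(l+m).
\end{equation}

Let $F_l^m=\C(u_{l,0},\dots,u_{l,m})$. A \emph{first integral} is a non-constant element of $\bigcap_{l\in\Z}F_l^m$ for some $m$, or the same object with rows and columns exchanged. Thus it is a rational function $W_l(u_{l,0},\dots,u_{l,m})$ whose value on solutions does not depend on $l$. As in \cite{GubY}, explicit dependence on $l$ is allowed. The substitution $v=W_l$ maps \eqref{E:Q} to the linear equation $v_1=v$, and leaves an ordinary difference equation along each column.

\begin{lemma}\label{L:indep}
If there is no first integral, then $\bigcap_{l<0}F_l^m=\C$ for every $m$, and $F_0^m$ and $F_n^m$ are algebraically independent for all large $n$. The same holds for rows.
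\end{lemma}
\begin{proof}
Put $I=\bigcap_{l<0}F_l^m$. The fields $T_1I\subset I$ have the same transcendence degree and are algebraically closed in $F$. Hence they are equal, $I$ lies in every $F_l^m$, and $I=\C$.

Let $Y_n$ be the locus of $(u_{0,0},\dots,u_{0,m})$ over $F_{-n}^m$. It is parametrized by $t_{-n+1},\dots,t_0$, so it is geometrically irreducible. It is also the locus over the field generated by all $F_l^m$ with $l\le-n$. Therefore $Y_n\subset Y_{n+1}$, and the sequence becomes constant. The field of definition of its limit lies in $F_{-n}^m$ for all large $n$, so it is $\C$. The limit contains a generic point and is thus the whole space.
\end{proof}

We now describe the source of common factors. On $S=\P^1\times\P^1$, let $\D$ and $\D'$ be the linear systems of $(1,1)$-curves spanned by the forms $Q(\cdot,\cdot,c,d)$ and $Q(a,b,\cdot,\cdot)$, respectively. They have no fixed components. The \emph{rank} of $Q$ is its rank as a bilinear form in $(1,a,b,ab)$ and $(1,c,d,cd)$. In rank 4 there are no base points. In rank 3 each system has at most one, which is simple. In both cases the associated maps can contract only lines $a=\text{const}$ or $b=\text{const}$.

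In rank 2 the systems are pencils and the equation reads
\begin{equation}\label{E:rank2}
W(a,b)=W'(c,d),
\end{equation}
the members being the level curves of $W$ and $W'$. There are two kinds of pencil.
\begin{itemize}
\item The pencil has two base points $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$, with $\alpha_1\ne\alpha_2$ and $\beta_1\neq\beta_2$. It has two reducible members, singular at $(\alpha_1,\beta_2)$ and $(\alpha_2,\beta_1)$.
\item The pencil has a \emph{double} base point, that is, a point and a tangent direction transverse to the two lines through it. It has one reducible member, singular at this point.
\end{itemize}
The $(1,1,1)$-form $Q(v,b,c,d)$ is reducible exactly when $v$ is the first coordinate of a base point of $\D$, and similarly for the other variables. If $\D=\D'$, then $T_2W=\psi(W)$ with $\psi$ M\"obius, and $\psi^{-m}(W)$ is a first integral. Otherwise the pencils have at most one common member.

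We call $Q$ \emph{horizontally stacked} if $\D$ and $\D'$ have a common base point $(p,q)$, that is,
\[
Q(p,q,c,d)\equiv0\equiv Q(a,b,p,q).
\]
In this case the factor $u_{0,1}-p$ cancels from $u_{1,2}$. We call $Q$ \emph{vertically stacked} if its transpose is horizontally stacked.

\section{Conditions for linear growth}
Throughout this section we assume that
\begin{equation}\label{A}\tag{A}
\text{equation \eqref{E:Q} has linear growth and no first integral.}
\end{equation}

\subsection{The two-row test}
\begin{lemma}\label{L:bounded}
For every $m$ there is a number $B$ such that, for infinitely many $N$, the functions $u_{N,1},\dots,u_{N,m}$ have degree at most $B$ in $u_{0,1},\dots,u_{0,m}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:indep}, the map $(t_1,\dots,t_{n-1})\mapsto(u_{n,1},\dots,u_{n,m})$, with the other corner values fixed, is dominant for some $n$. By \eqref{E:average}, the degrees of $u_{N,1},\dots,u_{N,m}$ in $t_1,\dots,t_{n-1}$ are bounded along a sequence $N\to\infty$. These functions depend on $t_1,\dots,t_{n-1}$ only through column $n$. A bound for the degree of a pull-back by a fixed dominant map bounds the degree of the function itself. It remains to shift by $n$.
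\end{proof}

Let $M(a,b)$ and $N(a,c)$ be the matrices of the M\"obius maps $c\mapsto d$ and $b\mapsto d$ defined by \eqref{E:Q}. Their determinants are edge biquadratics in the sense of \cite{ABS}. Each matrix vanishes at only finitely many points. The values $y_j=u_{j,1}$ are M\"obius functions of $z=y_0$, and the degree of $u_{l,2}$ in $z$ is that of
\begin{equation}\label{E:product}
M(y_{l-1},y_l)\cdots M(y_0,y_1)
\end{equation}
after common factors are cancelled. By Lemma~\ref{L:bounded} this degree cannot tend to infinity with $l$. Neither can the number of values of $z$ at which the cancelled matrix is singular. We call this the \emph{two-row test}. It applies in all four directions.

Suppose that, at some value of $z$, the value $y_j$ is algebraic over $\C(t_i:i\le j)$ and the pair $(t_j,y_j)$ is generic, that is, algebraically independent. Then the next square is generic. By induction all later pairs $(y_i,y_{i+1})$ are generic, and their factors in \eqref{E:product} are invertible. The same holds towards the left.

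\begin{lemma}\label{L:test}
\begin{enumerate}[(i)]
\item Suppose $Q$ is not horizontally stacked, and let $v$ be the first coordinate of a base point of $\D$ or $\D'$. Then the solution $d$ of $Q(a,v,c,d)=0$ is independent of $a$, or the solution $b$ of $Q(a,b,c,v)=0$ is independent of $c$.
\item For equation \eqref{E:rank2}, if exactly one of the members $W=w$ and $W'=w$ is reducible, then the other is a common member of $\D$ and $\D'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Assume the contrary and apply the test to columns, with $t_j,y_j$ now denoting columns $0$ and $1$. At the value of $z$ where $y_j=v$, both $y_{j-1}$ and $y_{j+1}$ depend on $t_j$. So these values of $z$ are distinct for distinct $j$, and the only factors that can be singular are $N(v,y_{j+1})$ and $N(y_{j-1},v)$. Both are non-zero.

By symmetry, let $(v,\beta)$ be a base point of $\D$. Then $\beta$ is the kernel of $N(v,y_{j+1})$. If it were also the image of $N(y_{j-1},v)$, then $(v,\beta)$ would be a base point of $\D'$. Hence the product is non-zero and singular for every $j$, and the test fails.

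(ii) By symmetry, let $\Gamma=\{W=w\}$ be the irreducible member. Then $M$ is singular on $\Gamma$. If $W'$ is not constant on $\Gamma$, choose $(y_j,y_{j+1})\in\Gamma$ with $W'(y_j,y_{j+1})=W(t_j,t_{j+1})$. Both coordinates are non-constant algebraic functions of $W(t_j,t_{j+1})$, so the pairs $(t_j,y_j)$ and $(t_{j+1},y_{j+1})$ are generic. Exactly one factor of \eqref{E:product} is singular, and again the test fails.
\end{proof}

\subsection{Ladders and symmetries}
The \emph{ladder} of height $m$ is the $(m+2)$-dimensional variety whose function field is generated by $F_0^m$ and $F_1^m$. On a smooth projective model $Z$ on which all its $u_{l,j}$ are morphisms to $\P^1$, let $H$ be the sum of the fibre classes of the four corner values $u_{0,0},u_{1,0},u_{0,m},u_{1,m}$. We call $Q$ \emph{tame} if, for every $m$, the class $K_Z+H$ is effective on some such model.

Let $\Sy$ be the Lie algebra of $\C$-derivations $\xi$ of $\C(u_{l,m}:l<0,\ m\ge0)$ such that
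\begin{equation}\label{E:local}
\xi(t_l)=0,\qquad \xi(u_{l,m})\in F_l^m .
\end{equation}
These are symmetries of \eqref{E:Q} that involve one column at a time. The \emph{leading row} of $\xi\ne0$ is the lowest row on which it does not vanish. If $\xi$ and $\xi'$ have the same leading row $j$, the linearized equation shows that $\xi(u_{l,j})/\xi'(u_{l,j})$ is independent of $l$. By Lemma~\ref{L:indep} it is a constant.

Conjugation by $T_1$, followed by restriction, preserves leading rows, so it is a bijection of $\Sy$. Therefore every $\xi\in\Sy$ extends to all $l\in\Z$, with \eqref{E:local} still valid. We extend it by zero to the rows $m<0$.

\begin{proposition}\label{P:centre}
If $Q$ is tame, then $\Sy$ has a non-zero central element.
\end{proposition}
\begin{proof}
We work in the half-plane $m\ge0$, with vector fields similar to those of the characteristic algebras of \cite{Habibullin}. Let $D_k^-$ be the derivative in $t_k$ when the variables are row $0$ and a column to the left of $k$. Define $D_k^+$ with a column to the right of $k$, and put $X_k=D_k^--D_k^+$. The $X_k$ kill row $0$. Derivations with the same sign commute, and $D_p^+$ commutes with $D_k^-$ if $k\ge p+2$. Hence
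\begin{equation}\label{E:bracket}
[X_0,X_k]=[D_k^+,X_0],\qquad k\ge2 .
\end{equation}

We first show that these brackets span a space of dimension at most $2C$ over $F$. Fix $m$. By \eqref{E:average} there are arbitrarily large $l$ with $e_{l,m}+e_{l+1,m}\le2C$. Let $Z$ be a model of the ladder in columns $l,l+1$ with $K_Z+H$ effective. Give row $0$ and column $-1$ very general complex values, and then let $t_0$ vary from its value $z_0$. This defines a curve $f:\P^1\to Z$ through a very general point, so $f^*T_Z$ is a sum of line bundles of non-negative degrees \cite[II.3]{Kollar}. The sections of $f^*T_Z$ that vanish at $z_0$ therefore form a space of dimension
\[
-K_Z\cdot f\ \le\ H\cdot f\ =\ e_{l,m}+e_{l+1,m}\ \le\ 2C .
\]
For $2\le k<l$, the value of $D_k^+$ at the chosen point is a variation of $t_k$ and of column $-1$. It deforms $f$ and fixes $f(z_0)$, so it gives such a section. On a coordinate $u$ of the ladder, the derivative of this section at $z_0$ is $D_k^+D_0^-u$. By \eqref{E:bracket} this equals $[X_0,X_k]u$. Since $l$ and $m$ can be taken arbitrarily large, the bound follows. In particular there is a number $m_0$ such that an element of this span which vanishes on rows $1,\dots,m_0$ is zero.

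Next take $N$ as in Lemma~\ref{L:bounded} for $m=m_0$. Write $u_{N,1},\dots,u_{N,m_0}$ as rational functions of $u_{0,1},\dots,u_{0,m_0}$. They have a bounded number of coefficients, which lie in $\C(t_0,\dots,t_N)$, and $X_k$ acts on them by $\partial/\partial t_k$ for $0<k<N$. On the other hand, the rank of $X_1,\dots,X_{N-1}$ tends to infinity by Lemma~\ref{L:indep}. So for some $N$ there is a combination
\[
\zeta=\sum_{0<k<N}c_kX_k\neq0,\qquad c_k\in\C(t_0,\dots,t_N),
\]
which vanishes on rows $1,\dots,m_0$. For $p<0$, the bracket $[X_p,\zeta]=\sum c_k[X_p,X_k]$ vanishes on these rows, and hence is zero. As $\zeta$ commutes with $D_p^+$, it also commutes with $D_p^-$. It follows that $\zeta(u_{l,m})\in F_l^m(t_0,\dots,t_N)$ for $l<0$.

Giving $t_0,\dots,t_N$ very general complex values turns $\zeta$ into a non-zero $\xi\in\Sy$. By \eqref{E:local}, every element of $\Sy$ commutes with all $D_k^\pm$. It therefore commutes with $\zeta$, and so with $\xi$.
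\end{proof}

\subsection{Invariant forms}
\begin{proposition}\label{P:form}
If $Q$ is tame, there are a rational function $g\neq0$ and a constant $\kappa\ne0$ such that, on solutions of \eqref{E:Q},
\begin{equation}\label{E:form}
g(c,d)\,\frac{\partial d}{\partial b}=\kappa\, g(a,b).
\end{equation}
The same holds with the left and right sides of the square exchanged.
\end{proposition}
\begin{proof}
1. \emph{A local generating series.} Let $\xi$ be the central element, with leading row $r$. For $j\in\Z$, let $\xi^{(j)}$ be its vertical shift with leading row $j$. These derivations commute. There is a series $\mu=\sum\mu_n\lambda^n\in\C[[\lambda]]$, with $\mu_0\ne0$, such that
\[
T_1^{-1}\xi^{(j)}T_1=\sum_{n\ge0}\mu_n\xi^{(j+n)} .
\]
Put $y_i=u_{0,i}$. The matrix $\xi^{(j)}(y_i)$ is triangular, and its entries depend only on $y_{j-r},\dots,y_i$. Inverting it, we obtain
\[
\frac{\partial}{\partial y_i}=\sum_{j\ge i}\Theta_{j,i}\,\xi^{(j)},\qquad \Theta_{j,i}\in\C(y_{i-r},\dots,y_j).
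\]
Since the $\xi^{(j)}$ commute, $\partial\Theta_{j,i}/\partial y_k=\partial\Theta_{j,k}/\partial y_i$. This vanishes for $k>i+r$. Thus all coefficients of $E=\sum_j\Theta_{j,0}\lambda^j\neq0$ lie in the field $R=\C(y_{-r},\dots,y_r)$.

Let $\eta$ be a solution of the linearized equation on columns $0,1$ that vanishes on all low rows. We can write $\eta=\sum c_j\xi^{(j)}$ with $c_j\in F$. Then
\begin{equation}\label{E:series}
\sum_i\lambda^i\eta_{0,i}\,T_2^iE=\sum_jc_j\lambda^j,\qquad
\sum_i\lambda^i\eta_{1,i}\,T_1T_2^iE=\mu\sum_jc_j\lambda^j .
\end{equation}

Subscripts on $Q$ denote derivatives. The function $J=Q_a/Q_b-T_2^{-1}(Q_c/Q_d)$ is, up to a factor, a Laplace invariant \cite{AS}. If $J=0$, every row of a ladder supports a non-zero solution $\eta$. The two end rows of any ladder are then dependent, contrary to Lemma~\ref{L:indep}. So $J\ne0$, and
\[
\eta_a=Q_d\,T_2J,\quad \eta_b=-\eta_aT_2^{-1}(Q_c/Q_d),\quad
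\eta_c=Q_bJ,\quad \eta_d=-\eta_cT_2(Q_a/Q_b)
\]
is a solution supported on one square, with four non-zero values. By \eqref{E:series}, the series $P=E$ satisfies
\begin{equation}\label{E:four}
\mu\,(\eta_aP+\lambda\eta_cT_2P)=\eta_bT_1P+\lambda\eta_dT_1T_2P .
\end{equation}

2. \emph{The coefficients of $E$ span a finite-dimensional space $V$ over $\C$.} We use Abel's method of elimination. Iterating \eqref{E:four}, we find that each coefficient $f$ satisfies
\[
f=\sum c_{l,m}f_{l,m},\qquad f_{l,m}\in T_1^lT_2^mR,
\]
where $l,m\ge0$, $l+m\in\{n,n+1\}$, and the $c_{l,m}\in F$ do not depend on $f$. For large $n$ each field $T_1^lT_2^mR$ is independent of $R$. For $m>2r$ this is because their generators belong to one set of free generators of $F$, and for $m\le2r$ it is Lemma~\ref{L:indep}.

Fix a generator $y$ of $R$. For each $(l,m)$ in turn, choose a derivation of $F$ that kills $T_1^lT_2^mR$ and equals $\partial/\partial y$ on $R$. Apply a monic differential operator in this derivation that annihilates the finitely many fixed coefficients attached to $(l,m)$. This removes those terms. The other terms remain finite sums of fixed coefficients times elements of their own fields. At the end we have a monic linear differential equation in $y$, the same for all $f$. One such equation for each generator of $R$ leaves a finite-dimensional space of solutions.

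Equation \eqref{E:four} is now a linear system, with coefficients in $L=\C(\lambda,\mu)$, for finitely many unknowns. So it has a non-zero solution $P\in V\otimes L$.

3. \emph{The series $\mu$ is not constant.} Otherwise we can take $P=\sum P_n\lambda^n$ to be a polynomial. Put $\theta=\sum_i(T_2^iP_{-i})\,dy_i\neq0$. Equation \eqref{E:four} says that $T_1\theta-\mu\theta$ vanishes on all vertical shifts of the one-square solution. Since $J\neq0$, these shifts span the solutions of finite support. By Lemma~\ref{L:indep} for rows, every solution on a finite part of the two columns extends to one of finite support. Hence $T_1\theta=\mu\theta$. Then $T_1^l\theta=\mu^l\theta$ for all $l$, which contradicts Lemma~\ref{L:indep}.

4. \emph{Passing to a pole of $\mu$.} Choose a valuation $\nu$ of $L$ over $\C$, with residue field $\C$, such that $\nu(\mu)<0$. Scale $P$ so that it has a finite non-zero reduction $\bar P\in V$. The four terms of \eqref{E:four} have values $\nu(\mu)$, $\nu(\mu\lambda)$, $0$ and $\nu(\lambda)$. The minimum must occur twice, so $\nu(\lambda)=0$ and
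\[
\eta_a\bar P+\bar\lambda\,\eta_cT_2\bar P=0,\qquad \bar\lambda\in\C^* .
\]
As $\partial d/\partial b=-Q_b/Q_d$, the function $g=\bar P/J$ satisfies $g=\bar\lambda\,(T_2g)\,\partial d/\partial b$.

Write $g$ in terms of $b=u_{1,0}$ and the $y_i$. If its highest variable were $y_k$ with $k>0$, then $y_{k+1}$ would occur only on the right. If its lowest were $y_k$ with $k<0$, then $y_k$ would occur only on the left. So $g=g(a,b)$, which is \eqref{E:form}. A valuation with $\nu(\mu)>0$ gives the reflected statement.
\end{proof}

\section{Growth of some equations}
\subsection{The RJGT equation}
\begin{proposition}\label{P:RJGT}
For linear equations and for \eqref{E:RJGT}, every $u_{l,m}$ has degree at most one in each initial value. Hence these equations have linear growth, and $\bar d_{l,m}\le l+m+1$ for corner initial values.
\end{proposition}
\begin{proof}
This is clear for linear equations. As in \cite{RJGT,TR}, equation \eqref{E:RJGT} is the compatibility condition of
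\[
\frac{w_2}{w}=u,\qquad \frac{w_1}{w}=k^m\,\frac{u-p}{u_1-q},
\]
and $w$ satisfies the linear equation $w_{12}-qw_1=k^m(w_2-pw)$. Let $z$ be an initial value and put $w=1$ at its vertex. The values of $w$ on the initial path are then $1$, $z$, $z-p$ or $z-q$, multiplied by factors independent of $z$. So every $w_{l,m}$ is affine in $z$, and $u=w_2/w$ has degree at most one.
\end{proof}

\begin{remark}\rm
It was asked in \cite{TR} whether every equation linearized by a rational transformation obeys \eqref{E:iH}. This is not so. For $(u_{12}-u_2)(u_1-u)=1$, the function $v=(u_1-u-1)/(u_1-u+1)$ satisfies $v_2=-v$, and
\[
u_{l,m}=u_{0,m}+\sum_{0\le i<l}(t_{i+1}-t_i)^{(-1)^m}.
\]
For $l,m\ge1$ this gives $\bar d_{l,m}=3$ if $m$ is even and $\bar d_{l,m}=2l+1$ if $m$ is odd. Thus a classification of linear growth cannot start from \eqref{E:iH}.
\end{remark}

\subsection{Five exceptional equations}
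\begin{proposition}\label{P:except}
Let $\psi$ be a M\"obius map and $k\kappa\neq0$. None of the following equations satisfies \eqref{A}:
\begin{align}
d&=c\,\psi(ab),\label{X1}\\
b-\kappa a&=k\bigl(1/(\kappa c)-1/d\bigr),\label{X2}\\
a-1/b&=k\,(d-1/c),\label{X3}\\
1/d&=bc(a+1)-1,\label{X4}\\
-1/d&=abc+(b+1)(c+1).\label{X5}
\end{align}
\end{proposition}
\begin{proof}
1. For \eqref{X1} we have $y_j=zs_j$ and $u_{l,2}=u_{0,2}\prod_{j<l}\psi(z^2s_js_{j+1})$, where the products $s_js_{j+1}$ are algebraically independent. The degree in $z$ is $2l$, so the two-row test fails.

2. For \eqref{X2} we have $y_j=\kappa^j/(z^{-1}+s_j)$ with distinct $s_j$, and
\[
\frac{\kappa^l}{u_{l,2}}=\frac1{u_{0,2}}-\frac1k\sum_{j<l}\kappa^{2j+2}\Bigl(\frac1{z^{-1}+s_{j+1}}-\frac1{z^{-1}+s_j}\Bigr).
\]
The test forces $\kappa^2=1$. Then $\kappa^l(u+k/u_2)$ is a first integral.

3. Equation \eqref{X3} is Hirota's KdV equation when $k=1$. Degrees do not increase under specialization. If $t_{-1}=t_2=\infty$, then $u=\infty$ on the diagonals $l-m=-1$ and $l-m=2$, and the other values are finite and non-zero. Between these diagonals, $z_n=u_{n,n}$ and $w_n=u_{n,n}u_{n+1,n}-1$ satisfy
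\[
w_{n+1}=\frac{w_n}{k^2},\qquad z_{n+1}=\frac{z_nw_n}{k(w_n+1)} .
\]
So $z_m$ has a zero of order $m$ at $t_0t_1=1$, and $e_{m,m}\ge m$. The specialization $t_{l+1}=1/t_l$ gives $u_{l+1,j}=1/u_{l,j}$ for all $j$. Hence $e_{l,m}\ge m$ for all $l\ge m$. This contradicts \eqref{E:average} when $m>C$.

4. For \eqref{X4} and \eqref{X5} we specialize the staircase to the reduction $u_{l,m}=x_{l+m}$, with $x_0,x_1$ generic of degree one, and count zeros and poles as in \cite{Halburd}. The map $(x_{n-1},x_n)\mapsto(x_n,x_{n+1})$ is a local isomorphism unless $x_n$ is $0$ or $\infty$. For generic $x_{n-1}=x$, expansion in $\epsilon$ gives the following leading terms.
\[
\begin{array}{c|cccccc}
 &x_n&x_{n+1}&x_{n+2}&x_{n+3}&x_{n+4}&x_{n+5}\\ \hline
\eqref{X4}&1/\epsilon&\epsilon^2/(x+1)&-1&(x+1)/\epsilon^2&-\epsilon&1/x\\
\eqref{X5}&1/\epsilon&-\epsilon^2/(x+1)&-1&-(x+1)/\epsilon^2&-\epsilon&-1/(x+2)\\ \hline
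\eqref{X4}&\epsilon&-1&1/\epsilon&-1/(x+2)&(x+2)^2\epsilon&\\
\eqref{X5}&\epsilon&-1&-1/\epsilon&-1/(x-2)&(x-2)^2\epsilon&
\end{array}
\]
For both equations, the first pattern has orders $(-1,2,0,-2,1)$ and ends transversally at a generic point of a curve. The second repeats the orders $(1,0,-1,0)$ forever.

The initial curve is generic, so an orbit enters a pattern only transversally and at a generic point. If $x_n=0$ and $x_{n-1}\neq0,\infty$, then $x_{n-2}=\infty$. Hence the second pattern comes only from the zero of $x_1$ and the pole of $x_0$. The zero of $x_0$ contributes one further zero, at $n=0$.

Let $Z_n$ be the number of parameter values at which the first pattern starts at $n\ge1$, and put $Z(s)=\sum Z_ns^n$. Each $x_n$ has as many zeros as poles, so
\[
(1-2s+2s^3-s^4)Z(s)=1+\frac{(s-s^3)+(s^2-1)}{1-s^4},\qquad
Z(s)=\frac{s}{(1-s)^3(1+s^2)} .
\]
Thus $\deg x_n\ge Z_n\sim n^2/4$, and the growth is not linear.
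\end{proof}

\section{Classifying lattice equations with linear growth}
\begin{theorem}\label{T:main}
If equation \eqref{E:Q} has linear growth, then it has a first integral, or it is equivalent to a linear equation (possibly inhomogeneous), or it is equivalent to \eqref{E:RJGT}. An equation without first integrals has linear growth if and only if it is of one of the last two kinds.
\end{theorem}
The converse part is Proposition~\ref{P:RJGT}. For the rest we assume \eqref{A}. We first show that $Q$ is stacked in both directions, and then we list the stacked equations.

\subsection{Equations that are not stacked}
We write $A(\nu)$ for the log discrepancy of a divisorial valuation $\nu$. For a reduced divisor $\Delta$ with simple normal crossings on a smooth variety we have $A(\nu)\ge\nu(\Delta)$, and equality implies that the centre of $\nu$ is a stratum of $\Delta$ \cite[\S2.3]{KM}.

Let $\alpha\ne\gamma$ and let $\varphi$ be a M\"obius map. On a power of $\P^1$ with coordinates $y_j$, put
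\[
\Delta_1=\sum_j\bigl(\{y_j=\alpha\}+\{y_{j+1}=\gamma\}\bigr),\qquad \Delta_2=\sum_j\{y_{j+1}=\varphi(y_j)\}.
\]
Each of these is reduced with simple normal crossings. Some $y_j$ is constant on every stratum of $\Delta_1$, and none is constant on a stratum of $\Delta_2$. Therefore
\begin{equation}\label{E:klt}
2A(\nu)>\nu(\Delta_1+\Delta_2)\quad\text{for all }\nu .
\end{equation}

\begin{proposition}\label{P:tame}
If \eqref{A} holds and $Q$ is not horizontally stacked, then $Q$ is tame.
\end{proposition}
\begin{proof}
Call $\D$ \emph{resonant} if one of its members is singular at a base point of $\D'$, or is smooth and passes through a double base point of $\D'$ with its tangent direction. Define resonance of $\D'$ in the same way.

1. \emph{One system is not resonant.} By symmetry let it be $\D$. Blow up the base points of both systems, twice at a double point, to get a surface $\tilde S$. On it the systems are free, and their classes $G,G'$ satisfy $K_{\tilde S}=-G-G'$. Since $\D$ is not resonant, all its members on $\tilde S$ are reduced nodal curves.

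The ladder is birational to the subvariety of $\tilde S^{m+1}$ cut out by $m$ copies of \eqref{E:Q}, of classes $G_j+G'_{j+1}$. By adjunction its canonical class is $-G'_0-G_m$. Forgetting the rows one at a time from the bottom presents it as a tower of families of nodal curves with smooth generic fibres. Such a family over a base with rational Gorenstein singularities again has rational Gorenstein, hence canonical, singularities \cite[Proposition 4.4]{Abramovich}. So $K_Z+G_0'+G_m$ is effective on a resolution $Z$, and so is $K_Z+H$.

2. \emph{Both systems are resonant and the rank is 3.} Let $(\alpha,\beta)$ and $(\gamma,\delta)$ be the base points of $\D$ and $\D'$. The member $(a-\gamma)(b-\delta)$ passes through $(\alpha,\beta)$. After a reflection we thus have $\beta=\delta$ and $\alpha\neq\gamma$. Choose $v\in\{\alpha,\gamma\}$ different from $\beta$. By Lemma~\ref{L:test}(i), after exchanging top and bottom if necessary, the solution $d$ of $Q(a,v,c,d)=0$ is independent of $a$. If it depended on $c$, then $\D$ would have a base point with second coordinate $v$. So it is a constant $v'$.

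Take M\"obius coordinates $X,Y,X',Y'$ for $a,b,c,d$ with poles at $\alpha,\beta,\gamma,\beta$, and with $Y(v)=0$. Then $Q$ is bilinear in $(X,Y,1)$ and $(X',Y',1)$. If $v'\ne\beta$, we may take $Y'(v')=0$. Every monomial of $Q$ then contains $Y$ or $Y'$, and the rank is 2. Hence $v'=\beta$ and
\[
Q=Y(k_1Y'+k_2X'+k_3)+\Phi(X,X'),
\]
where $k_1\ne0$ and $\Phi$ is irreducible because the rank is 3. The zero divisor of $h=\det N$ therefore consists of the lines $a=\alpha$, $c=\gamma$ and the graph $\Phi=0$ of a M\"obius map.

Denote the columns of the ladder by $y_j$ and $y_j'$. With products over its $m$ squares,
\[
\Omega=\frac{dy_0\wedge\dots\wedge dy_m\wedge dy_0'}{\prod Q_d}
=\pm\frac{dy_0\wedge\dots\wedge dy_m\wedge dy_m'}{\prod Q_b}
\]
is, in homogeneous coordinates, a rational section of $K_Z+H$. Also $Q_bQ_d=\pm h$ on solutions. Let $\nu$ be a prime divisor of $Z$, and add the orders of the two expressions for $\Omega$. This gives
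\[
2\bigl(\operatorname{ord}_\nu\Omega+1\bigr)=A(\nu;y,y_0')+A(\nu;y,y_m')-\sum_j\nu\bigl(h(y_j,y_{j+1})\bigr),
\]
where the log discrepancies are taken on the indicated powers of $\P^1$. Each is positive, and is at least that of the restriction of $\nu$ to $\C(y)$. By \eqref{E:klt} the right side is positive, so $\Omega$ is regular.

3. \emph{Both systems are resonant and the rank is 2.} By Lemma~\ref{L:test}(i) and its reflection, the first coordinates of the base points of $\D$ and $\D'$ together form the same set as the second coordinates.

Suppose that a member of $\D$ is singular at a base point of $\D'$. Then $\D$ has two base points $(\alpha_1,\beta_1)$, $(\alpha_2,\beta_2)$, so $\D'$ can only be resonant in the same way. Its base points are, say, $(\alpha_1,\beta_2)$ and $(\gamma,\delta)$, and its resonance gives $\gamma=\alpha_2$ or $\delta=\beta_1$. The common set of coordinates therefore has two elements, which we take to be $0$ and $\infty$. The two pencils are then $ab=\text{const}$ and $b/a=\text{const}$. The equation is equivalent to \eqref{X1}, which is excluded.

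Otherwise both pencils have double base points, and they share a smooth member $b=\varphi(a)$. Put the first coordinates of the base points of $\D$ and $\D'$ at $\infty$ and $0$. Then $\varphi$ preserves $\{0,\infty\}$, and after scaling $\varphi(a)=\kappa a$ or $\varphi(a)=1/a$. The equation is $U(a,b)=\psi(U'(c,d))$, with $\psi$ M\"obius and
\[
(U,U')=\Bigl(b-\kappa a,\ \frac1{\kappa a}-\frac1b\Bigr)\qquad\text{or}\qquad (U,U')=\Bigl(a-\frac1b,\ b-\frac1a\Bigr).
\]
If $\psi(0)=0$, Lemma~\ref{L:test}(ii) gives $\psi(\infty)=\infty$. We obtain \eqref{X2} or \eqref{X3}, which are excluded.

So $\psi(0)\neq0$. On row $j$ of the ladder put $w_j=U$ and $w_{j-1}=\psi(U')$. The functions $w_{-1},\dots,w_m$ define a generically finite map. In both cases $UU'(UU'+4)$ is a square in $\C(a,b)$. Hence so is the biquadratic $h(w_{j-1},w_j)$ that vanishes on $w_{j-1}=\psi(0)$, on $w_j=0$ and on $w_j\psi^{-1}(w_{j-1})=-4$. The form
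\[
\Omega=\frac{dw_{-1}\wedge\dots\wedge dw_m}{\prod_{j=0}^m\sqrt{h(w_{j-1},w_j)}}
\]
is thus a rational section of $K_Z$ plus the fibre classes of $w_{-1}$ and $w_m$. It is regular by \eqref{E:klt}, so $K_Z+H$ is effective.
\end{proof}

\begin{lemma}\label{L:pencils}
If \eqref{A} holds and $Q$ is not horizontally stacked, then in a suitable M\"obius coordinate the equation is $d-\kappa b=f(a,c)$ or $d\,b^{\pm1}=f(a,c)$. The same holds, possibly in another coordinate, with left and right exchanged.
\end{lemma}
\begin{proof}
By Propositions~\ref{P:tame} and~\ref{P:form} we have \eqref{E:form}. Let $\Sigma(a)$ be the set of zeros and poles of the form $g(a,b)\,db$ on the $b$-line. The map $N(a,c)$ carries $\Sigma(a)$ onto $\Sigma(c)$. If this set had three or more points, the composite of these maps along a ladder would be algebraic over $\C(u_{0,0},u_{0,m})$, contrary to Lemma~\ref{L:indep}. So $\Sigma(a)$ consists of two points or of one double pole. As $a$ varies it sweeps out a curve $\Sigma\subset S$, whose components are permuted by $N$. We show that each component is a line $b=\text{const}$. Let $\Gamma$ be one that is not.

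If $\Gamma$ is exchanged with a line $b=\beta$, then, up to constants,
\[
Q(a,\beta,c,d)=(a-\alpha)\Gamma(c,d),\qquad Q(a,b,c,\beta)=(c-\gamma)\Gamma(a,b).
\]
Setting $b=d=\beta$ gives $\alpha=\gamma$, so $Q$ is stacked.

Otherwise the image $\Gamma'$ of $\Gamma$ is not a line. The map $M(a,b)$ is constant along $\Gamma$, with graph $\Gamma'$. So the rank is 2, $\Gamma\in\D$ and $\Gamma'\in\D'$. Likewise $\Gamma'\in\D$ and $\Gamma\in\D'$. Hence $\Gamma'=\Gamma$ is the common member, and we may take $W=W'=0$ on it. There are two possibilities.
\begin{itemize}
\item If $\Sigma$ also contains a line $b=\beta$, then $Q(a,\beta,c,\beta)\equiv0$. This line lies in a member of each pencil, so it meets $\Gamma$ in a common base point.
\item If $\Sigma=\Gamma$, then $g=\rho(a)\,\partial_b(1/W)=\rho'(a)\,\partial_b(1/W')$ for some functions $\rho,\rho'$. Equation \eqref{E:form} reads $\rho'(c)=\kappa\rho(a)$, so both are constant. Then $1/W-\kappa/W'$ depends only on $a$, and $W'/W$ is constant on $\Gamma$. The divisor of $W'/W$ on $\Gamma$ is the difference of the two sets of base points, so these coincide.
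\end{itemize}
In both cases $Q$ is stacked.

Thus $\Sigma$ consists of lines. If they are $b=0$ and $b=\infty$, then $d\,b^{\pm1}=f(a,c)$. If there is only $b=\infty$, then $g=g(a)$ and $d=\kappa\,b\,g(a)/g(c)+f(a,c)$. A zero $\alpha\in\P^1$ of $g$ would give the common base point $(\alpha,\infty)$, so $g$ is constant.
\end{proof}

\begin{proposition}\label{P:stacked}
If \eqref{A} holds, then $Q$ is both horizontally and vertically stacked.
\end{proposition}
\begin{proof}
By symmetry, suppose that $Q$ is not horizontally stacked. By Lemma~\ref{L:pencils} the transpose of $Q$ has rank 2, with one pencil in $(a,c)$ and one in $(b,d)$. For each of them, the first and the second coordinates of the base points form the same set. Call these sets $\mathcal A$ and $\mathcal B$. They consist of the $v$ for which $Q(v,b,c,d)$, respectively $Q(a,v,c,d)$, is reducible.

We claim that $\mathcal A=\mathcal B$. If $Q$ is not vertically stacked, this follows from the transpose of Lemma~\ref{L:pencils}, applied to the pencil $\D$. If $Q$ is vertically stacked and $\mathcal A\ne\mathcal B$, then the common base point is $(p,p)$, where $\mathcal A\cap\mathcal B=\{p\}$. After a reflection, $\mathcal A=\{p,v\}$ with $v\notin\mathcal B$. The reducible members on the left are $(a-v)(c-p)$ and $(a-p)(c-v)$. By Lemma~\ref{L:test}(ii), at least one of them corresponds to a reducible member on the right. This makes $v$ the first coordinate of a base point of $\D$ or $\D'$. Lemma~\ref{L:test}(i) then gives $v\in\mathcal B$, a contradiction.

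If $\mathcal A=\mathcal B=\{0,\infty\}$, the equation is $c\,a^{\pm1}=\psi(d\,b^{\pm1})$. The pencils differ, so it is equivalent to \eqref{X1}, which is excluded. If $\mathcal A=\mathcal B=\{\infty\}$, the equation is $c-\kappa a=\psi(d-\kappa'b)$ with $\kappa\neq\kappa'$. The common member of the pencils is reducible, so $\psi(\infty)=\infty$ by Lemma~\ref{L:test}(ii). The equation is then linear, and hence horizontally stacked at $(\infty,\infty)$.
\end{proof}

\subsection{Stacked equations}
\begin{proof}[Proof of Theorem~\ref{T:main}]
Assume \eqref{A}. By Proposition~\ref{P:stacked} there are $p,q,r,s\in\P^1$ with
\begin{equation}\label{E:planes}
Q(p,q,c,d)\equiv Q(a,b,p,q)\equiv Q(r,b,s,d)\equiv Q(a,r,c,s)\equiv0 .
\end{equation}

Suppose first that $\{p,q\}$ and $\{r,s\}$ are disjoint. Expand $Q$ in products of four factors, taking one from each of the pairs
\[
\{a-p,\,a-r\},\quad\{b-q,\,b-r\},\quad\{c-p,\,c-s\},\quad\{d-q,\,d-s\}.
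\]
Only two products are allowed by \eqref{E:planes}, and the equation is
\[
(a-p)(b-r)(c-s)(d-q)=k\,(a-r)(b-q)(c-p)(d-s).
\]
If $p=q$ and $r=s$, then $\D=\D'$ and there is a first integral. Otherwise we may assume $r\ne s$. Taking $r=0$ and $s=\infty$ gives \eqref{E:RJGT}.

If the two sets meet, we may assume $p=r=\infty$. The coefficient of $a$ in $Q$ is then $(b-q)(c-s)\ell(d)$, and the other two conditions in \eqref{E:planes} make the linear form $\ell$ vanish at $q$ when $s\ne\infty$, and at $s$ when $q\neq\infty$. So $q$ and $s$ cannot be finite and distinct. Up to equivalence, three cases remain.

\medskip
1. \emph{The case $q=\infty$, $s=0$.} The equation is
\[
(b-b_0)d=k(a-a_0)c+e,\qquad k\neq0 .
\]
If $a_0=b_0$, the two vertical pencils coincide and there is a first integral. Otherwise consider the coefficient of $u_{0,2}$ in $u_{l,2}$, which is $\prod_j k(y_j-a_0)/(y_{j+1}-b_0)$. One of $a_0,b_0$ is non-zero. When $y_j$ takes that value, both its neighbours depend on $t_j$, and no other $y_i$ is constant. These factors do not cancel, so the two-row test fails.

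\medskip
2. \emph{The case $q=s=\infty$.} Here $Q=k_1ad+k_2bc+(\text{affine terms})$. If $k_1=k_2=0$, the equation is linear. If exactly one of them vanishes, the coefficient of $u_{0,2}$ in $u_{l,2}$ has degree $l$ in $z$, and the test fails. Otherwise
\[
(a-a_0)(d-d_0)=k(b-b_0)(c-c_0)+e ,
\]
and this coefficient is $\prod_jk(y_{j+1}-b_0)/(y_j-a_0)$. So either $a_0=b_0$, or some solution $(y_j)$ takes both values.

If $e\neq0$, the neighbours of a finite constant $y_j$ depend on $t_j$. Thus $a_0=b_0$, and by symmetry we may take $a_0=b_0=c_0=d_0=0$. At $y_j=0$ we have $y_{j+1}=e/t_j$ and $y_{j-1}=-e/(kt_j)$. The singular product $M(0,y_{j+1})M(y_{j-1},0)$ must vanish. This requires $y_{j-1}=-ky_{j+1}$, that is, $k^2=1$. Then $k^m(u_{l+1,m}+ku_{l-1,m})/u_{l,m}$ is a first integral.

If $e=0$, two distinct finite constants occur only as $(y_j,y_{j+1})=(c_0,d_0)$. Using also the test in the downward direction, we get either $a_0=b_0$ and $c_0=d_0$, or $\{a_0,b_0\}=\{c_0,d_0\}$. Two opposite pencils coincide unless $a_0=d_0\ne b_0=c_0$. In that case the equation is equivalent to $ad=k(b+1)(c+1)$. At $(y_j,y_{j+1})=(-1,0)$ we find $u_{j,2}=0$ and $u_{j+1,2}=-k$. If $k\neq1$, then $u_{j+2,2}=\infty$ for generic $u_{0,2}$, and the test fails. If $k=1$, we have the discrete Liouville equation \cite{AS}, with the first integral
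\[
\frac{(u_{l-1,m}+u_{l,m}+1)(u_{l,m}+u_{l+1,m}+1)}{u_{l,m}(u_{l,m}+1)} .
\]

\medskip
3. \emph{The case $q=s=0$.} Here
\[
Q=abcd+f_0bcd+f_1cd+f_2bd+f_3d+k,\qquad k\ne0 .
\]
Transposition exchanges $f_1$ and $f_2$. A half-turn combined with $u\mapsto1/u$ replaces $(f_0,f_1,f_2,f_3,k)$ by $(f_3,f_1,f_2,f_0,1)/k$. If $f_0=f_2=f_3=0$, then $\D=\D'$. So we may assume that
\begin{equation}\label{E:assume}
f_1f_2\neq0\qquad\text{or}\qquad f_2=0\ne f_3 .
\end{equation}
With $u_{j,2}=\sigma_{j-1}/\sigma_j$, the equation between rows 1 and 2 becomes
\begin{equation}\label{E:sigma}
k\sigma_{j+1}+(f_2y_{j+1}+f_3)\sigma_j+\Lambda_j\sigma_{j-1}=0,\qquad \Lambda_j=y_jy_{j+1}+f_0y_{j+1}+f_1 .
\end{equation}
In the same way $y_j=\tau_{j-1}/\tau_j$ with $\tau_j$ affine in $z$. Hence $\Lambda_j=(\tau_{j-1}+f_0\tau_j+f_1\tau_{j+1})/\tau_{j+1}$ has only simple zeros and poles.

Consider the value of $z$ at which a given $y_j$ is infinite, and renumber so that $j=1$. Then $y_2=0$ and
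\begin{gather*}
y_0=-\frac{f_2t_1+f_3}{t_0t_1+f_0t_1+f_1},\qquad
y_1y_2=-\frac{k}{t_1t_2+f_0t_2+f_1},\qquad
y_3=-\frac{k}{f_2t_3+f_3},\\
k/y_4=-(f_2t_4+f_3)-y_3(t_3t_4+f_0t_4+f_1).
\end{gather*}
By \eqref{E:assume}, $y_0$ depends on $t_1$ and $y_4$ depends on $t_3$. So only the steps $j=0,1,2,3$ of \eqref{E:sigma} can be singular. The test requires their product to be a scalar multiple of a matrix that is invertible at this value of $z$.

The determinant of the product is $\Lambda_0\Lambda_1\Lambda_2\Lambda_3/k^4$, and its order must be even. Here $\Lambda_0$ has a simple pole, and $\Lambda_1$ is finite and non-zero. Hence exactly one of $\Lambda_2=f_0y_3+f_1$ and $\Lambda_3$ vanishes, and the product itself has no pole. For generic finite $\sigma_{-1},\sigma_0$, the value $\sigma_1$ has a simple pole and $\sigma_2+f_3\sigma_1/k$ is finite.

If $\Lambda_2=0$, the last step is invertible, so $\sigma_2$ is finite and $f_3=0$. Then $f_1f_2\ne0$ and $y_3$ is not constant, which contradicts $\Lambda_2=0$. Therefore $\Lambda_3=0$ and $\sigma_3$ is finite. These conditions read
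\begin{equation}\label{E:last}
y_3+f_0+f_1/y_4=0,\qquad f_3(f_2y_3+f_3)=k(f_0y_3+f_1).
\end{equation}

If $f_2=0$, then $y_3=-k/f_3$. The first equation gives $f_1=0$ and $k=f_0f_3$, and the second gives $f_3=-f_0^3$. Scaling $u$ so that $f_0=1$, we obtain \eqref{X4}.

If $f_1f_2\neq0$, the first equation makes $y_4$ independent of $t_4$, so $k=f_2^2$ and $f_3=f_0f_2$. It then gives $k=f_1^2$ and $kf_0=f_1f_3$. The second equation gives $f_3^2=kf_1$. Hence $f_1=f_2=f_0^2$, and scaling gives \eqref{X5}.

Both equations are excluded by Proposition~\ref{P:except}. This completes the proof.
\end{proof}

\section{Conclusion}
We have shown that linear degree growth forces an autonomous multi-affine quad equation to be related to a linear equation in one of three ways: by a M\"obius transformation, by a Cole--Hopf transformation, or by a first integral. Among equations without first integrals, the family \eqref{E:RJGT} obtained in the search of \cite{TR} is the only nonlinear one. Staircase initial values were needed only to exclude the two equations \eqref{X4} and \eqref{X5}.

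We have not listed the equations that have a first integral, and we have not proved that all of them have linear growth. It would also be interesting to know whether one direction of evolution suffices in Theorem~\ref{T:main}, and what replaces the theorem for non-autonomous equations.

\end{document}
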